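\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\hd}{\dim_{\mathcal H}}

\title{Chains inside thin sets by pruning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bennett, Iosevich and Taylor showed that a compact set $E\subset\R^d$, $d\ge2$,
of Hausdorff dimension greater than $\frac{d+1}{2}$ contains a chain of $k+1$
distinct points with any prescribed gaps from some open interval. We give a
short proof. The points with few neighbors are deleted $k$ times, a single
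bilinear integral shows that some points survive, and the chain is then chosen
one vertex at a time. The analytic input is the Fourier formula for the energy
of a measure and the decay of the Fourier transform of the sphere. A separate
argument shows that the interval can be taken independent of $k$.
\end{abstract}

\maketitle

\section{Introduction}

A large subset of Euclidean space is expected to contain many finite patterns.
Which patterns must occur depends on how size is measured. For sets of positive
density there is a very general answer, due to Ziegler \cite{Z06}.

\begin{theorem}[Ziegler]
Let $E\subset\R^d$, $d\ge2$, have positive upper Lebesgue density, and let
$V\subset\R^d$ be finite. For all sufficiently large $l$ and all $\delta>0$, the
$\delta$-neighborhood of $E$ contains a congruent copy of $lV$.
\end{theorem}

Hausdorff dimension guarantees much less. Maga \cite{Mag10} constructed compact
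sets of full dimension that avoid all parallelograms, and the general positive
results of Chan, \L aba and Pramanik \cite{CLP16} assume a measure with Fourier
decay. For pairs of points, however, dimension is enough, as the following
strengthening \cite{MS99} of a theorem of Falconer \cite{Fal85} shows.

\begin{theorem}[Mattila and Sj\"olin]\label{ms}
If $E\subset\R^d$, $d\ge2$, is compact and $\hd E>\frac{d+1}{2}$, then
$\{|x-y|:x,y\in E\}$ contains an open interval.
\end{theorem}

Bennett, Iosevich and Taylor \cite{BIT16} extended this from pairs to chains of
any length. They study a mollified integral over $E^{k+1}$. They bound it above
using the $L^2(\mu)$ boundedness of spherical averages, bound it below for equal
gaps by repeated pigeonholing, reach unequal gaps by a continuity argument with
remainder terms, and finally pass to a limiting measure on chains. Iosevich and
Taylor \cite{IT19} streamlined the pigeonholing, and Greenleaf, Iosevich and
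Taylor \cite{GIT25} obtained a lower bound from the Cauchy--Schwarz inequality.
These two papers treat all trees, but their theorems are stated for equal gaps,
and both still use the operator bound and the multilinear integral. Other work
gives pinned versions under larger dimensional thresholds \cite{BFOP25}, or a set
of gaps of positive measure under smaller ones \cite{OT20,BFOPR26}.

\subsection{Focus of this article}

Our purpose is to prove the theorem of \cite{BIT16} without integrating over
chains at all.

\begin{definition}
Points $x^1,\dots,x^{k+1}\in E$ form a \emph{$k$-chain in $E$ with gaps
$t_1,\dots,t_k$} if $|x^{j+1}-x^j|=t_j$ for $1\le j\le k$. The chain is
\emph{non-degenerate} if no two of its points coincide. We call $y$ a
\emph{$t$-neighbor} of $x$ if $|x-y|=t$.
\end{definition}

\begin{theorem}[Bennett, Iosevich and Taylor]\label{main}
Let $E\subset\R^d$, $d\ge2$, be compact with $\hd E>\frac{d+1}{2}$, and let
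$k\ge1$. There is a non-empty open interval $I\subset(0,\infty)$ such that, for
all $t_1,\dots,t_k\in I$, the set $E$ contains a non-degenerate $k$-chain with
gaps $t_1,\dots,t_k$.
\end{theorem}

The proof occupies Sections \ref{proof} and \ref{nondeg}. It uses no operator
bound, mollification, pigeonholing or limiting measure, and it does not assume
Theorem \ref{ms}. Equal and unequal gaps are treated together. Section
\ref{uniformsection}, which is not needed for Theorem \ref{main}, adds the
following.

\begin{theorem}\label{uniform}
The interval in Theorem \ref{main} can be chosen to depend only on $E$.
\end{theorem}

For equal gaps, the interval used in \cite{BIT16,IT19} is already independent of
$k$. We know of no earlier statement of this kind for unequal gaps.

\begin{remark}[Sources of the ideas]
Up to a factor $t^{d-1}$, the quantity $D_t(E,E)$ below is the continuous density
of the distance measure found in \cite{MS99}; see also \cite{IMT12}. Successive
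refinements to points with many neighbors appear, in quantitative form, in
\cite{BIT16,IT19}. Deleting vertices of small degree and then embedding a tree
greedily is a standard method of graph theory, and distance paths and trees over
finite fields are studied in \cite{BCCHIP,CL23}. What we add is Lemma \ref{few},
which shows that in the fractal setting the deletion costs exactly nothing,
together with the observation that continuity in $t$, uniformly over subsets of
$E$, lets the gap change between deletions.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{proof}

The plan has three steps. We define a number $D_t(A,B)$ that plays the role of
the number of edges of length $t$ between $A$ and $B$. We find $u>0$ with
$D_u(E,E)>0$. We then delete the points with few $t_j$-neighbors, for
$j=1,\dots,k$ in turn. The $j$th deletion leaves $D_{t_j}$ unchanged, so it
changes $D_u$ very little if $t_j$ is near $u$.

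Write $\widehat\nu(\xi)=\int e^{-2\pi ix\cdot\xi}\,d\nu(x)$, and let $\sigma$ be
surface measure on the unit sphere $S^{d-1}$. We use three classical facts, all
found in \cite[Chapters 2 and 3]{Mat15}.
\begin{itemize}
\item[(a)] If $0<s<\hd E$, then $E$ supports a Borel probability measure $\mu$
with $\iint|x-y|^{-s}\,d\mu(x)\,d\mu(y)<\infty$.
\item[(b)] If $0<s<d$, there is $c_{d,s}>0$ such that every finite, compactly
supported, non-negative Borel measure $\nu$ satisfies
\[
\int|\widehat\nu(\xi)|^2|\xi|^{s-d}\,d\xi
=c_{d,s}\iint|x-y|^{-s}\,d\nu(x)\,d\nu(y).
\]
\item[(c)] The function $\widehat\sigma$ is real, even and continuous, and
$|\widehat\sigma(\xi)|\le C|\xi|^{-\frac{d-1}{2}}$.
\end{itemize}

\subsection{Counting edges}

Fix $s$ with $\frac{d+1}{2}<s<\hd E$, and take $\mu$ as in (a). Throughout, $A$
and $B$ are Borel subsets of $E$, and $\mu_A$ is the restriction of $\mu$ to $A$.
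Set
\begin{equation}\label{energy}
\En(A)=\int|\widehat{\mu_A}(\xi)|^2|\xi|^{s-d}\,d\xi
=c_{d,s}\int_A\int_A|x-y|^{-s}\,d\mu(x)\,d\mu(y).
\end{equation}
The last expression shows that $\En(A)\le\En(E)<\infty$, and that $\En(A)\to0$ as
$\mu(A)\to0$. For $t>0$ define
\[
D_t(A,B)=\int\widehat\sigma(t\xi)\,\widehat{\mu_A}(\xi)\,
\overline{\widehat{\mu_B}(\xi)}\,d\xi,
\qquad
m_t(\xi)=|\xi|^{d-s}\,\widehat\sigma(t\xi).
\]
Since $d-s<\frac{d-1}{2}$, fact (c) shows that $m_1$ is continuous and tends to
$0$ at infinity. In particular, it is bounded and uniformly continuous. As
$m_t(\xi)=t^{s-d}m_1(t\xi)$, it follows that $\|m_t-m_u\|_\infty\to0$ as
$t\to u>0$. By Cauchy--Schwarz, the integral defining $D_t$ converges absolutely,
and
\begin{align}
|D_t(A,B)|&\le\|m_t\|_\infty\sqrt{\En(A)\En(B)},\label{bound}\\
|D_t(A,B)-D_u(A,B)|&\le\|m_t-m_u\|_\infty\,\En(E).\label{cont}
\end{align}
The form $D_t$ is finitely additive in each argument. It is real and symmetric,
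as one sees by conjugating and by replacing $\xi$ with $-\xi$.

\subsection{Lower bound for one gap}

Polar coordinates give
\[
\int_0^\infty\widehat\sigma(t\xi)\,e^{-\pi t^2}t^{d-1}\,dt
=\int e^{-2\pi ix\cdot\xi}e^{-\pi|x|^2}\,dx=e^{-\pi|\xi|^2}.
\]
Multiply by $|\widehat\mu(\xi)|^2$ and integrate in $\xi$. Fubini's theorem
applies because $|\widehat\sigma(t\xi)|\le\|m_1\|_\infty t^{s-d}|\xi|^{s-d}$, and
it yields
\[
\int_0^\infty D_t(E,E)\,e^{-\pi t^2}t^{d-1}\,dt
=\int|\widehat\mu(\xi)|^2e^{-\pi|\xi|^2}\,d\xi>0.
\]
We may therefore fix $u>0$ with $D_u(E,E)>0$.

\subsection{Pruning}\label{pruning}

The following lemma says that points of small degree carry no edges. Its proof is
deferred to Section \ref{nondeg}.

\begin{lemma}\label{few}
Let $t>0$, let $A\subset E$ be Borel, and let $B\subset E$ be $\sigma$-compact.
If every point of $A$ has fewer than $k$ $t$-neighbors in $B$, then $D_t(A,B)=0$.
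\end{lemma}

Put $\eta=D_u(E,E)/(3k)$. By \eqref{cont}, there is an open interval
$I\subset(0,\infty)$ containing $u$ such that
\begin{equation}\label{close}
|D_t(A,B)-D_u(A,B)|\le\eta\quad\text{for all $t\in I$ and all $A,B$.}
\end{equation}
Given $t_1,\dots,t_k\in I$, let $E_0=E$ and, for $1\le j\le k$,
\[
E_j=\{x\in E_{j-1}:\ x\text{ has at least $k$ $t_j$-neighbors in }E_{j-1}\}.
\]
By induction each $E_j$ is $\sigma$-compact, being the projection to the first
coordinate of the $\sigma$-compact set
\[
\{(x,y^1,\dots,y^k)\in E_{j-1}^{k+1}:\ \text{the $y^i$ are distinct and }
|x-y^i|=t_j\text{ for all }i\}.
\]
Let $R=E_{j-1}\setminus E_j$. A point of $R$ has fewer than $k$ $t_j$-neighbors
in $E_{j-1}$, and hence also in $E_j$. By Lemma \ref{few},
\[
D_{t_j}(E_{j-1},E_{j-1})-D_{t_j}(E_j,E_j)
=D_{t_j}(R,E_{j-1})+D_{t_j}(R,E_j)=0.
\]
Two applications of \eqref{close} give
$D_u(E_j,E_j)\ge D_u(E_{j-1},E_{j-1})-2\eta$. Consequently
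\[
D_u(E_k,E_k)\ge D_u(E,E)-2k\eta>0,
\]
so $E_k$ is not empty.

Pick $x^{k+1}\in E_k$, and choose $x^k,\dots,x^1$ in that order as follows. The
point $x^{j+1}\in E_j$ has at least $k$ $t_j$-neighbors in $E_{j-1}$. It is not
its own neighbor, and only $k-j<k$ other points have been chosen. So one of these
neighbors is new, and we call it $x^j$. The result is a non-degenerate $k$-chain
with gaps $t_1,\dots,t_k$. This proves Theorem \ref{main}, given Lemma \ref{few}.

\begin{remark}
The same interval serves for every tree with $k$ edges and any edge lengths in
$I$. Number the vertices so that each $j\le k$ is joined to exactly one vertex
$p(j)>j$, and let $t_j$ be the length of that edge. Since
$x^{p(j)}\in E_{p(j)-1}\subset E_j$, we can take $x^j$ to be a new
$t_j$-neighbor of $x^{p(j)}$ in $E_{j-1}$.
\end{remark}

\section{Non-degeneracy}\label{nondeg}

It remains to prove Lemma \ref{few}. The case of no neighbors is what produces
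chains, and the passage to fewer than $k$ neighbors is what keeps their vertices
distinct.

\begin{proof}[Proof of Lemma \ref{few}]
\textbf{No neighbors.} We first show that $D_t(A,B)=0$ for Borel sets $A,B$ such
that no point of $A$ has a $t$-neighbor in $B$. By \eqref{bound} and additivity,
$D_t(A,B)$ changes arbitrarily little when $A$ and $B$ are replaced by compact
subsets of nearly full measure. So we may assume that they are compact.

Let $\sigma_t$ be the image of $\sigma$ under $x\mapsto tx$, and let
$\widetilde\mu_B$ be the image of $\mu_B$ under $x\mapsto-x$. The Fourier
transform of $\sigma_t*\mu_A*\widetilde\mu_B$ is the integrable function in the
definition of $D_t(A,B)$. By Fourier inversion, this measure has a continuous
density whose value at the origin is $D_t(A,B)$. The measure is supported on the
compact set $tS^{d-1}+A-B$, which misses the origin. Hence $D_t(A,B)=0$.

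\smallskip
\noindent\textbf{Fewer than $k$ neighbors.} Using a grid of half-open cubes, split
$B$ into finitely many disjoint $\sigma$-compact sets $B_i$ of diameter at most
$r$. Let $A_i=A\cap(B_i+tS^{d-1})$, the Borel set of points of $A$ with a
$t$-neighbor in $B_i$. The first case gives $D_t(A\setminus A_i,B_i)=0$, so by
\eqref{bound} and Cauchy--Schwarz,
\[
|D_t(A,B)|=\Big|\sum_iD_t(A_i,B_i)\Big|
\le\|m_t\|_\infty\Big(\sum_i\En(A_i)\Big)^{1/2}\Big(\sum_i\En(B_i)\Big)^{1/2}.
\]
Each point lies in fewer than $k$ of the sets $A_i$, while the sets
$B_i\times B_i$ are disjoint and lie in $\{|x-y|\le r\}$. Thus \eqref{energy}
gives
\[
\sum_i\En(A_i)\le k\,\En(E),\qquad
\sum_i\En(B_i)\le c_{d,s}\iint_{|x-y|\le r}|x-y|^{-s}\,d\mu(x)\,d\mu(y).
\]
Since $\mu$ has finite energy, it has no atoms and the last integral tends to $0$
as $r\to0$. Hence $D_t(A,B)=0$.
\end{proof}

The proof of Theorem \ref{main} is now complete.

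\begin{remark}
In the arXiv versions of \cite{BIT16} and \cite{GIT25}, distinctness is deduced
from the fact that the degenerate tuples are null for
$\mu\times\dots\times\mu$. That deduction needs a further argument, since a weak
limit of absolutely continuous measures can charge a null set. Indeed, the set of
exact chains is itself null. Lemma \ref{few} avoids this issue.
\end{remark}

\section{Proof of Theorem \ref{uniform}}\label{uniformsection}

In Section \ref{pruning} the losses add up over $k$ steps. To prevent this, we
work inside a set $F$ that nearly maximizes the number of edges minus a multiple
of the number of vertices. This is the usual graph-theoretic way of finding a
subgraph of large minimum degree.

Fix $a$ with $s<a<\hd E$. By Frostman's lemma \cite[Theorem 2.7]{Mat15}, we may
take the measure in Section \ref{proof} to satisfy $\mu(B(x,r))\le Cr^a$ for all
$x$ and $r$. Splitting at $|x-y|=r$ and summing over dyadic shells, we get
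\[
\int_A|x-y|^{-s}\,d\mu(y)\le r^{-s}\mu(A)+C'r^{a-s}.
\]
The choice $r=\mu(A)^{1/a}$ gives $\En(A)\le C''\mu(A)^{2-s/a}$, and $2-s/a>1$.
Put $c=\frac12D_u(E,E)$. By \eqref{bound} we can fix $\delta\in(0,1)$ so small
that, with $\eta=c\delta/6$,
\begin{equation}\label{small}
|D_u(A,B)|\le\eta\quad\text{whenever }\mu(A)\le\delta\text{ and }\mu(B)\le\delta.
\end{equation}
Choose $I$ so that \eqref{close} holds with this $\eta$. It does not depend on $k$.

The function $\Phi(A)=D_u(A,A)-c\mu(A)$ is bounded on Borel subsets of $E$, and
$\Phi(E)=c$. By inner regularity and \eqref{bound}, there is a compact set
$F\subset E$ with
\begin{equation}\label{nearmax}
\Phi(F)>\sup\Phi-\eta.
\end{equation}
Then $\Phi(F)>c-\eta>\eta$, so $\mu(F)>\delta$ by \eqref{small}.

Given $k\ge1$ and $t_1,\dots,t_k\in I$, let $F_0=F$ and
\[
F_j=\{x\in F:\ x\text{ has at least $k$ $t_j$-neighbors in }F_{j-1}\}.
\]
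As before, these sets are $\sigma$-compact. We claim that
$\mu(F\setminus F_j)\le\delta$ for all $j$. Suppose that this holds for $j-1$ and
fails for $j$. Since $\mu$ has no atoms, there is a Borel set
$A\subset F\setminus F_j$ with $\mu(A)=\delta$. Lemma \ref{few} gives
$D_{t_j}(A,F_{j-1})=0$, so by \eqref{close} and \eqref{small},
\[
D_u(A,F)=D_u(A,F_{j-1})+D_u(A,F\setminus F_{j-1})\le2\eta.
\]
It follows that
\[
\Phi(F\setminus A)-\Phi(F)=c\delta-2D_u(A,F)+D_u(A,A)\ge6\eta-4\eta-\eta=\eta,
\]
contrary to \eqref{nearmax}. This proves the claim, and so
$\mu(F_k)\ge\mu(F)-\delta>0$. Starting from any $x^{k+1}\in F_k$, we choose
distinct points $x^j\in F_{j-1}$ exactly as in Section \ref{pruning}. \qed

\end{document}
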